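\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage,amsmath,amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\orth}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of dynamic dimensional reduction in the Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Bou-Rabee's theorem on dimensional reduction and self-similarity of the Abelian sandpile on the hypercube. Both properties follow from two inequalities which compare the parallel toppling odometer with a copy of itself shifted by one step in space and one step in time.
\end{abstract}
\maketitle

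\section{Introduction}

\subsection{Overview}
For $N \geq 1$, put $M = \lceil N/2 \rceil$ and consider the hypercube
\[
\cube_N^{(d)} := \{M-N+1, \ldots, M\}^d \subset \Z^d,
\]
placed so that $\one = (1, \ldots, 1)$ is a central site. Give each site $2d$ chips. In every round, all sites holding $2d$ or more chips {\it topple}: each sends one chip to every lattice neighbor, and chips sent out of the cube are discarded. This is the Abelian sandpile \cite{btw, dhar} under {\it parallel toppling}.

A central slice of this sandpile looks like the sandpile one dimension lower. Such {\it dimensional reduction} was seen in experiments by Liu, Kaplan, and Gray \cite{lkg}, and Fey, Levine, and Peres conjectured a version of it for the single-source sandpile \cite{flp}. Bou-Rabee \cite{br} proved it on the hypercube, at all times. He also proved {\it self-similarity}: up to an explicit stopping time, the corner of a large cube evolves exactly like the corner of a small one.

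The proof in \cite{br}, the only one we know of, is a joint induction on dimension, side length, and time. It carries dimensional reduction, self-similarity, and three regularity properties together, because each is used in proving the others. Here we remove this interdependence. All of the regularity we need is contained in two inequalities on a single cube, each proved by induction on time alone. Dimensional reduction follows from them, and self-similarity comes afterwards.

\subsection{Main Result}
The {\it odometer} $v_t(x)$ counts the topplings of $x$ in the first $t$ rounds; it is zero off the cube. Write $\Delta f(x) = \sum_{y \sim x} (f(y) - f(x))$, where the sum is over the $2d$ neighbors of $x$ in $\Z^d$. The odometer and the chip configuration $s_t$ are determined by $v_0 \equiv 0$ and
\begin{equation} \label{eq:rule}
s_t = 2d + \Delta v_t, \qquad v_{t+1} = v_t + 1\{ s_t \geq 2d \} \qquad \mbox{on $\cube_N^{(d)}$}.
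\end{equation}
Their terminal values are $v_\infty$ and $s_\infty$, and a superscript $(d,N)$ specifies the cube. By symmetry, it is enough to describe them on the orthant $\orth_M^{(d)} := \{1, \ldots, M\}^d$. For $j \geq 1$, let
\[
\tau_j := \min\{ t \geq 1 : v_t^{(d,2j)}(x) \geq j \mbox{ for some $x \in \partial \cube_{2j}^{(d)}$} \},
\]
where $\partial \cube$ is the set of sites of $\cube$ with a neighbor outside $\cube$. We will see that $\tau_j$ is finite and independent of $d$. Inequalities between a vector and a scalar are read coordinatewise.

\begin{theorem}[{Bou-Rabee \cite[Theorem 1.1]{br}}] \label{thm:main}
Let $d \geq 2$, $N \geq 1$, and $M = \lceil N/2 \rceil$.
\begin{enumerate}
\item Dimensional reduction: if $t \geq 0$ and $x \in \orth_M^{(d-1)}$, then
\[
v_t^{(d,N)}(x,1) = v_t^{(d-1,N)}(x).
\]
If in addition $x \neq \one$, then
\[
v_\infty^{(d,N)}(x,2) = v_\infty^{(d-1,N)}(x).
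\]
\item Self-similarity: if $1 \leq j < M$, $t \leq \tau_j$, and $x \in \orth_M^{(d)}$ satisfies $x > M-j$, then
\[
v_t^{(d,N)}(x) = v_t^{(d,2j)}(x - (M-j)\one).
\]
\end{enumerate}
\end{theorem}

In \cite{br} the theorem is stated for points with sorted coordinates, and the second identity is stated for $x \geq 2$ rather than for all $x \neq \one$. The word `some' in the definition of $\tau_j$ follows the explanation given after the theorem there. Taking Laplacians and using reflection symmetry gives the corresponding statement about chips.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item If $x \in \orth_M^{(d-1)}$ and $x \neq \one$, then $s_\infty^{(d,N)}(x,1) = s_\infty^{(d-1,N)}(x) + 2$.
\item If $1 \leq j < M$, $t \leq \tau_j$, and $x \in \orth_M^{(d)}$ satisfies $x > M-j+1$, then
\[
s_t^{(d,N)}(x) = s_t^{(d,2j)}(x - (M-j)\one).
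\]
\end{enumerate}
\end{corollary}

\subsection{Outline of the proof}
Suppose $N$ is even. Bou-Rabee's derivative bound \cite[Corollary 2.2]{br} reads $v_t(x) \leq v_t(x+e_i) + x_i$ for $x_i \geq 1$. We prove two time-shifted versions of it:
\begin{align*}
v_{t+1}(x) &\leq v_t(x+e_i) + x_i, \\
v_t(x) &\leq v_{t+1}(x+e_i) + x_i - 1 \qquad \mbox{if $t < \tau_M$ or $x_i < \max_k x_k$}.
\end{align*}
They say that when the derivative bound is attained on an edge, the inner endpoint waits and the outer endpoint topples. In particular, away from the center, the layer $x_d = 2$ is never more than one round behind the layer $x_d = 1$. On the other hand, a site which has waited once never again topples twice in a row. The second layer therefore catches up before the first is due to topple, and so the extra dimension has no effect on the central slice.

Several ingredients are borrowed. Induction on time through the recursion in Lemma \ref{lem:average} is the technique of Babai and Gorodezky \cite{bg}, who used it to prove axis monotonicity; it is also the main tool of \cite{br}. The cases $x_i = 1$ of our two inequalities correspond to weak and strong facet compatibility in \cite[Proposition 4.1]{br}, and the idea of combining these with a ban on consecutive topplings is from that paper. We obtain the ban from an observation of Bitar and Goles \cite[Lemma 1]{bitar}; see also \cite[Section 3]{jsz}. One-dimensional barriers, as in Lemma \ref{lem:basic}, appear in \cite{flp}. Kaiser \cite[Proposition 3.5]{kaiser} uses a related, static comparison between the axis and the diagonal of a square to study the sandpile identity. What is new here is the time shift. It extends facet compatibility from the central layer to inequalities on all layers which can be propagated without reference to any other cube.

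Section \ref{sec:prelims} collects the elementary facts, Section \ref{sec:regularity} proves the two inequalities, and Section \ref{sec:proof} deduces the theorem, first for even and then for odd $N$. No result from the literature is assumed.

\section{Preliminaries} \label{sec:prelims}

\subsection{Notation and conventions}
In this section and the next, $d \geq 1$ and $N = 2M$ are fixed, and $\cube = \{1-M, \ldots, M\}^d$. The coordinate vectors are $e_1, \ldots, e_d$. We say that $x$ {\it topples at time $t$} if $v_{t+1}(x) = v_t(x) + 1$, or equivalently, if $x \in \cube$ and $\Delta v_t(x) \geq 0$. Note that $v_t$ is nondecreasing in $t$ and that $0 \leq v_t \leq t$.

The rule \eqref{eq:rule} is invariant under permutations of the coordinates and under the reflections $x_i \mapsto 1 - x_i$. Hence so is $v_t$, and in particular
\begin{equation} \label{eq:reflect}
v_t(x - e_i) = v_t(x) \qquad \mbox{if $x_i = 1$}.
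\end{equation}

\subsection{Babai-Gorodezky technique}
We refer to the second part of the next lemma as {\it averaging}.

\begin{lemma} \label{lem:average}
For $x \in \cube$ and $t \geq 0$,
\begin{equation} \label{eq:recursion}
v_{t+1}(x) = 1 + \Big\lfloor \frac{1}{2d} \sum_{y \sim x} v_t(y) \Big\rfloor.
\end{equation}
Consequently, if $x, x+h \in \cube$, $r, t \geq 0$, and $g: \Z^d \to \Z$ is an affine function with
\[
v_t(y) \leq v_r(y+h) + g(y) \qquad \mbox{for all $y \sim x$},
\]
then $v_{t+1}(x) \leq v_{r+1}(x+h) + g(x)$.
\end{lemma}

\begin{proof}
In one round, a site with fewer than $4d$ chips keeps fewer than $2d$ and receives at most $2d$. Thus $0 \leq s_t < 4d$ for all $t$, and $v_{t+1} = v_t + \lfloor s_t/(2d) \rfloor$, which is \eqref{eq:recursion}. The second claim follows because the mean of $g$ over the neighbors of $x$ is the integer $g(x)$.
\end{proof}

\begin{lemma} \label{lem:basic}
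The sequence $v_t$ is eventually constant, and for all $t \geq 0$ and $x \in \Z^d$,
\begin{align}
v_t(x) &\leq v_t(x - e_i) && \mbox{if $x_i \geq 1$}, \label{eq:monotone} \\
v_t(x) &\leq M && \mbox{if $x_i = M$}. \label{eq:boundary}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:monotone} is clear if $t = 0$, if $x \notin \cube$, or if $x_i = 1$. Otherwise $x - e_i \in \cube$ and every $y \sim x$ has $y_i \geq 1$, so it follows by averaging and induction on $t$.

The function $q(a) = \frac12 (M+a)(M+1-a)$ is integer-valued, is nonnegative for $-M \leq a \leq M+1$, and has second difference $-1$. If the bound $v_t(x) \leq q(x_i)$ holds on $\cube$, then it also holds at the neighbors of $\cube$, and \eqref{eq:recursion} gives $v_{t+1}(x) \leq 1 + \lfloor q(x_i) - \frac{1}{2d} \rfloor = q(x_i)$ on $\cube$. The bound therefore holds for all $t$. It shows that $v_t$ is eventually constant, and it gives \eqref{eq:boundary} since $q(M) = M$.
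\end{proof}

\subsection{Topple control}
Let $\rho(x)$ be the graph distance from $x$ to $\Z^d \setminus \cube$. A site topples in each of the first $\rho(x)$ rounds, and never twice in a row after that.

\begin{lemma} \label{lem:twice}
Let $x \in \Z^d$ and $t \geq 0$.
\begin{enumerate}[(a)]
\item We have $v_t(x) = t$ if and only if $t \leq \rho(x)$.
\item If $x$ topples at times $t$ and $t+1$, then $v_{t+2}(x) = t+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $t = 0$, and we induct. By \eqref{eq:recursion}, $v_{t+1}(x) = t+1$ exactly when $x \in \cube$ and $v_t(y) = t$ for all $y \sim x$. This gives (a).

For (b), let $t \geq 1$. Some $y \sim x$ topples at times $t-1$ and $t$, since otherwise averaging would give $v_{t+2}(x) \leq v_t(x) + 1$. By induction and (a), $\rho(y) \geq t+1$. Hence $\rho(x) \geq t$, so $v_t(x) = t$ and $v_{t+2}(x) = t+2$.
\end{proof}

\section{Odometer regularity} \label{sec:regularity}

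We now prove the two time-shifted derivative bounds.

\begin{prop} \label{prop:wait}
If $t \geq 0$ and $x \in \Z^d$ has $x_i \geq 1$, then
\begin{equation} \label{eq:wait}
v_{t+1}(x) \leq v_t(x + e_i) + x_i.
\end{equation}
\end{prop}

\begin{proof}
This is clear if $t = 0$ or $x \notin \cube$, and it follows from \eqref{eq:boundary} if $x_i = M$. So let $t \geq 1$ and $x, x+e_i \in \cube$, and assume the proposition at time $t-1$. Then
\[
v_t(y) \leq v_{t-1}(y + e_i) + y_i
\]
for every $y \sim x$, except possibly for $y = x - e_i$ when $x_i = 1$. At that neighbor, by \eqref{eq:reflect}, the inequality reads $v_t(x) \leq v_{t-1}(x)$. Averaging therefore proves \eqref{eq:wait} unless $x_i = 1$ and $x$ topples at time $t-1$, which we now assume.

If $x$ does not topple at time $t$, then by induction
\[
v_{t+1}(x) = v_t(x) \leq v_{t-1}(x+e_i) + 1 \leq v_t(x+e_i) + 1.
\]
If it does, then $\rho(x) \geq t+1$ by Lemma \ref{lem:twice}. Hence $\rho(x+e_i) \geq t$, and both sides of \eqref{eq:wait} equal $t+1$.
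\end{proof}

\begin{prop} \label{prop:follow}
Let $t \geq 0$ and let $x \in \Z^d$ have $x_i \geq 1$. Suppose that
\[
\mbox{{\rm (i)} $t < \tau_M$} \qquad \mbox{or} \qquad \mbox{{\rm (ii)} $x_i < x_k$ for some $k$}.
\]
Then
\begin{equation} \label{eq:follow}
v_t(x) \leq v_{t+1}(x + e_i) + x_i - 1.
\end{equation}
\end{prop}

\begin{proof}
Fix $i$ and write $P_t(x)$ for the inequality \eqref{eq:follow}. The proposition is clear at time $0$. Assume it at time $t$, and let $x_i \geq 1$ with $(t+1,x)$ satisfying (i) or (ii). Then $P_t(x)$ holds, and it implies $P_{t+1}(x)$ unless $x$ topples at time $t$. So suppose that $x$ topples at time $t$; in particular, $x \in \cube$. If $x_i = M$, then (ii) is impossible and (i) gives $v_{t+1}(x) \leq M-1$, as required. We may thus also suppose that $x + e_i \in \cube$.

If $P_t(y)$ holds for all $y \sim x$, then averaging gives $P_{t+1}(x)$. Suppose instead that $P_t(y)$ fails for some $y \sim x$. The inductive hypothesis cannot apply to $y$, so either $y_i = 0$, or else $x$ satisfies (ii) with $x_k = x_i + 1$ and $y \in \{x - e_k, x + e_i\}$.

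\medskip
{\bf Case 1: $y_i = 0$, or $y = x - e_k$ with $x_k = x_i + 1$} \\
Here $y + e_i$ is either $x$ itself or $x$ with its $i$-th and $k$-th coordinates exchanged. By symmetry, $y + e_i$ topples at time $t$. Using \eqref{eq:reflect} if $y_i = 0$ and \eqref{eq:wait} if $y_i \geq 1$, we get
\[
v_t(y) \leq v_t(y + e_i) + y_i = v_{t+1}(y + e_i) + y_i - 1.
\]
This is $P_t(y)$, so this case does not occur.

\medskip
{\bf Case 2: $y = x + e_i$ with $x_k = x_i + 1$} \\
Put $a = x_i$, so that $y_i = y_k = a+1$. The point $x + e_k$ satisfies (ii), and hence
\begin{align*}
v_{t+1}(x) &\leq v_t(x + e_k) + a + 1 && \mbox{by \eqref{eq:wait} in direction $k$} \\
&\leq v_{t+1}(y + e_k) + 2a && \mbox{by $P_t(x + e_k)$} \\
&= v_{t+1}(y + e_i) + 2a && \mbox{by symmetry, as $y_i = y_k$} \\
&\leq v_t(y) + a - 1 && \mbox{since $P_t(y)$ fails}.
\end{align*}
As $v_t(y) \leq v_{t+2}(x + e_i)$, this proves $P_{t+1}(x)$.
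\end{proof}

\section{Dimensional reduction and self-similarity} \label{sec:proof}

The first two subsections prove Theorem \ref{thm:main} for $N = 2M$. The third reduces odd side lengths to even ones.

\subsection{Dimensional reduction}
Let $d \geq 2$, $v = v^{(d,2M)}$, and $u = v^{(d-1,2M)}$. By Proposition \ref{prop:follow}(ii) and \eqref{eq:monotone}, both in direction $d$,
\begin{equation} \label{eq:sandwich}
v_{t-1}(x,1) \leq v_t(x,2) \leq v_t(x,1) \qquad \mbox{for $t \geq 1$ and $x \in \orth_M^{(d-1)} \setminus \{\one\}$}.
\end{equation}
For these $x$, taking $t$ large gives $v_\infty(x,2) = v_\infty(x,1)$. It therefore suffices to show that $v_t(\cdot,1) = u_t$ on $\Z^{d-1}$ for all $t$.

This holds at times $0$ and $1$; assume it up to time $t \geq 1$. By symmetry, we need only consider $x \in \orth_M^{(d-1)}$. There, \eqref{eq:reflect} and \eqref{eq:monotone} give
\[
\Delta v_t(x,1) = \Delta u_t(x) - \delta, \qquad \mbox{where } \delta := v_t(x,1) - v_t(x,2) \geq 0.
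\]
Thus if $x$ does not topple at time $t$ in dimension $d-1$, then neither does $(x,1)$ in dimension $d$. Suppose that $x$ does topple at time $t$. We must show that $(x,1)$ does too, which is immediate if $\delta = 0$.

\medskip
{\bf Case 1: $x = \one$} \\
By symmetry and the inductive hypothesis, $0 \leq \Delta u_t(\one) = -(d-1)\delta$, so $\delta = 0$.

\medskip
{\bf Case 2: $x \neq \one$ and $x$ does not topple at time $t-1$} \\
By the inductive hypothesis, the two ends of \eqref{eq:sandwich} are equal, so $\delta = 0$.

\medskip
{\bf Case 3: $x$ topples at time $t-1$} \\
The sites $x$ and $(x,1)$ are at the same distance, $M + 1 - \max_k x_k$, from the complements of their cubes. Lemma \ref{lem:twice} for $u$ shows that this distance is at least $t+1$. Part (a) for $v$ then gives $v_{t+1}(x,1) = t+1$, so $(x,1)$ topples at time $t$.

\medskip
This proves part (1) for even $N$.

\subsection{Self-similarity}
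By symmetry and \eqref{eq:monotone}, the maximum of $v_t^{(d,2j)}$ on $\partial \cube_{2j}^{(d)}$ is attained at $(j,1,\ldots,1)$. Dimensional reduction then shows that, in every dimension,
\begin{equation} \label{eq:tau}
\tau_j = \min\{ t \geq 1 : v_t^{(1,2j)}(j) \geq j \}.
\end{equation}
This is finite, since stability gives $v_\infty^{(1,2j)}(j) = -\sum_{a=1}^j \Delta v_\infty^{(1,2j)}(a) \geq j$. We claim that for all $d, m \geq 1$,
\begin{equation} \label{eq:onestep}
v_t^{(d,2m+2)}(x + \one) = v_t^{(d,2m)}(x) \qquad \mbox{for $x \in \orth_m^{(d)}$ and $t \leq \tau_m$}.
\end{equation}
The case $d = 1$, $x = m$ of the claim, together with \eqref{eq:tau}, gives $\tau_m \leq \tau_{m+1}$. Part (2) for even $N$ then follows by applying \eqref{eq:onestep} for $m = j, \ldots, M-1$.

We prove the claim by induction on $d$. Denote the left and right sides of \eqref{eq:onestep} by $f_t(x)$ and $w_t(x)$, for all $x \in \Z^d$. Both functions start at zero, vanish where some coordinate is $m+1$, and increase by one at a site of $\orth_m^{(d)}$ exactly when their Laplacian there is nonnegative. A discrepancy can thus enter $\orth_m^{(d)}$ only through a neighbor with a zero coordinate.

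\medskip
{\bf Step 1: $d = 1$} \\
Assume \eqref{eq:onestep} up to time $t < \tau_m$. Only the site $1$ needs checking, and there
\[
\Delta f_t(1) - \Delta w_t(1) = f_t(0) - f_t(1) \geq 0
\]
by \eqref{eq:reflect} and \eqref{eq:monotone}. If $\Delta w_t(1) \geq 0$, then both functions increase. Otherwise $w_t(2) < w_t(1)$, so $t \geq 1$. Proposition \ref{prop:wait} on the larger interval and Proposition \ref{prop:follow}(i) on the smaller one give
\[
f_t(0) \leq f_{t-1}(1) + 1 = w_{t-1}(1) + 1 \leq w_t(2) + 1 \leq w_t(1) = f_t(1).
\]
The two Laplacians are then equal, and neither function increases.

\medskip
{\bf Step 2: $d \geq 2$} \\
Let $y \in \orth_m^{(d-1)}$ and $t \leq \tau_m$. Dimensional reduction on both cubes, \eqref{eq:onestep} in dimension $d-1$, and \eqref{eq:reflect} give
\[
f_t(y,0) = v_t^{(d-1,2m+2)}(y + \one) = v_t^{(d-1,2m)}(y) = w_t(y,1) = w_t(y,0).
\]
Permuting coordinates, we see that up to time $\tau_m$ the functions $f_t$ and $w_t$ agree at every exterior neighbor of $\orth_m^{(d)}$. By induction on $t$, they agree on $\orth_m^{(d)}$ up to that time as well.

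\subsection{Odd side lengths}
Let $d \geq 1$, $v = v^{(d,2M)}$, and $\tilde v = v^{(d,2M-1)}$. It remains to show that $\tilde v_t = v_t$ on $\orth_M^{(d)}$ for all $t$. Both start at zero and vanish where some coordinate is $M+1$. Assume that they agree on $\orth_M^{(d)}$ at time $t$. The odd cube is symmetric under $x_i \mapsto 2 - x_i$, so $\tilde v_t(x - e_i) = \tilde v_t(x + e_i)$ when $x_i = 1$. Comparing with \eqref{eq:reflect}, we find for $x \in \orth_M^{(d)}$ that
\[
\Delta \tilde v_t(x) = \Delta v_t(x) - \sum_{i \,:\, x_i = 1} \big( v_t(x) - v_t(x + e_i) \big).
\]
Every summand is nonnegative by \eqref{eq:monotone}. If $\Delta v_t(x) \geq 0$, then $v_{t+1}(x) = v_t(x) + 1$, and \eqref{eq:wait} forces every summand to vanish. Hence $\Delta \tilde v_t(x) \geq 0$ if and only if $\Delta v_t(x) \geq 0$, and the two odometers agree on $\orth_M^{(d)}$ at time $t+1$. This completes the proof of Theorem \ref{thm:main}. \qed

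\begin{thebibliography}{BTW87}

\bibitem[BG07]{bg}
L.~Babai and I.~Gorodezky, \emph{Sandpile transience on the grid is polynomially bounded}, Proceedings of the Eighteenth Annual ACM-SIAM Symposium on Discrete Algorithms, 2007, pp.~627--636.

\bibitem[BTW87]{btw}
P.~Bak, C.~Tang, and K.~Wiesenfeld, \emph{Self-organized criticality: an explanation of the $1/f$ noise}, Phys. Rev. Lett. \textbf{59} (1987), 381--384.

\bibitem[BG92]{bitar}
J.~Bitar and E.~Goles, \emph{Parallel chip firing games on graphs}, Theoret. Comput. Sci. \textbf{92} (1992), 291--300.

\bibitem[BR22]{br}
A.~Bou-Rabee, \emph{Dynamic dimensional reduction in the Abelian sandpile}, Comm. Math. Phys. \textbf{390} (2022), 933--958. Results are numbered as in arXiv:2009.05968.

\bibitem[Dha90]{dhar}
D.~Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. \textbf{64} (1990), 1613--1616.

\bibitem[FLP10]{flp}
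A.~Fey, L.~Levine, and Y.~Peres, \emph{Growth rates and explosions in sandpiles}, J. Stat. Phys. \textbf{138} (2010), 143--159.

\bibitem[JSZ15]{jsz}
T.-Y.~Jiang, Z.~Scully, and Y.~X. Zhang, \emph{Motors and impossible firing patterns in the parallel chip-firing game}, SIAM J. Discrete Math. \textbf{29} (2015), 615--630; arXiv:1211.6786.

\bibitem[Kai26]{kaiser}
R.~Kaiser, \emph{On the central square of constant height of the identity sandpile in square boxes with wired boundary conditions}, arXiv:2612.11003, 2026.

\bibitem[LKG90]{lkg}
S.~H. Liu, T.~Kaplan, and L.~J. Gray, \emph{Geometry and dynamics of deterministic sand piles}, Phys. Rev. A \textbf{42} (1990), 3207--3212.

\end{thebibliography}

\end{document}
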